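# Assigning Spin Resonances to Individual Charge Traps with a Single Color Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single PL5 center in silicon carbide can record both the electric noise of charge traps and the spin resonances of dark defects at room temperature. Measured separately, these signals do not show which trap carries which resonance. We show that a Ramsey window followed by a swept cross-relaxation window makes this assignment. Within the rate model of relaxometry, a ratio of four signals has exactly zero phase whenever the electric and magnetic noise are independent. For independent two-state traps, the electric background cancels from this ratio. The remainder uniquely determines the Stark step, switching rates and resonance strength of every trap that contributes to both channels, even when no jumps are resolved. We also bound the time needed to establish such a link and prove a matching lower bound for adaptive, ancilla-assisted protocols. For a weak Stark step $v$, this time grows as $v^{-2}$. Recognizing the same trap from electric noise alone takes a time of order at least $v^{-6}$, or $v^{-8}$ if its two states are equally occupied. The work is theoretical.

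## Introduction

Traps near the oxide interface limit silicon carbide devices [1]. Removing them requires knowing which defect species is electrically active. Color centers can detect and locate single charges [2–4], and their cross-relaxation gives nanoscale electron paramagnetic resonance (EPR) spectra [5].

Liu et al. [6] combined these capabilities in single PL5 centers at room temperature. They observed telegraph switching in optically detected magnetic resonance (ODMR) and found EPR lines near a noisy sensor. Two gaps remain. Discrete jumps were resolved in fewer than 1% of their sensors. The link between spin species and charge noise was inferred from comparisons between sensors and from similar sensing ranges. A paramagnetic trap, however, gives the same separate records as a spinless trap beside an unrelated spin.

The closest single-defect result is that of Marcks et al. [7]. They obtained the occupancies and Stark shifts of two strongly coupled nitrogen donors in diamond by fitting double-resonance data and ODMR structure to a model of the nearby defects. In transmons, interleaved measurements have correlated relaxation with frequency fluctuations or dephasing [8,9]. Higher-order phase correlations can reveal discrete fluctuators without using their spin [10–12]. To our knowledge, these works give no background-independent assignment of a resonance to a trap, and no limit on how fast one can be made.

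Here we obtain both. The sequence borrows relaxation filtering from ensemble EPR [13] and averaging of relaxation by frequency modulation from Ref. [14]. Our contributions are the null test, the uniqueness of the trap parameters, and the bounds on measurement time.

## Results

**Sensor Model and Sensing Scheme.** Two sensor levels serve as a qubit (Materials and Methods). A classical stationary environment sets three quantities at time $s$:

- the Stark shift $f(s)$, an angular frequency;
- the dephasing rate $\nu(s)$;
- the decay rate $k(s)$ of the population difference while the magnetic field is swept across a chosen EPR interval.

With the sweep off, the decay rate is $k_0$. This rate description, also used in Refs. [6,15], applies to dark spins that relax quickly and stay unpolarized. For finitely many independent traps,

$$
f=\xi+\sum_j v_jn_j,\qquad \nu=\nu_0+\sum_j\nu_jn_j,\qquad k=k_0+\sum_j\kappa_jn_j. \tag{1}
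$$

Each $n_j\in\{0,1\}$ is a Markov chain with rates $\Gamma_jp_j$ for $0\to1$ and $\Gamma_jq_j$ for $1\to0$, where $0<p_j<1$ and $q_j=1-p_j$. We label the states so that the EPR strength $\kappa_j$ is nonnegative. The background $\xi$ is any process independent of these chains. Spins that never change charge contribute to $k_0$ and $\nu_0$.

The sequence consists of a Ramsey window $\tau$, a delay $t$, and a swept relaxation window $T$. The second Ramsey pulse stores one quadrature of the phase as a population difference, which is read at the end. For long delays, one instead reads out after each window, repolarizing in between, and multiplies the outcomes. Up to a factor independent of $\tau$ and $T$, the two quadratures give

$$
Z(\tau,t,T)=\Big\langle \exp\Big[\int_0^\tau (if-\nu)\,ds-\int_{\tau+t}^{\tau+t+T}k\,ds\Big]\Big\rangle . \tag{2}
$$

Wherever the denominator is nonzero, define

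$$
R(\tau,t,T)=\frac{Z(\tau,t,T)\,Z(0,t,0)}{Z(\tau,t,0)\,Z(0,t,T)}. \tag{3}
$$

Relaxation favors runs in which a trap is not paramagnetic. If that trap also shifts the sensor, the surviving signal has a different phase.

**A Null Test for a Common Source.** The first result does not assume Eq. (1).

*Result 1. If the process $f$ is independent of the pair $(\nu,k)$, then $R$ is real and positive.*

Indeed, $\langle e^{i\int f}\rangle$ then factors out of Eq. (2) and cancels in Eq. (3), leaving a ratio of positive averages. A nonzero phase of $R$ therefore shows that the electric and magnetic noise are dependent. This holds for non-Gaussian noise, interacting charges and a nonlinear Stark response.

The sweep is essential. At fixed field, Stark noise moves the sensor along the EPR line $\kappa_L(\Delta)$, where $\Delta$ is the detuning. For quasistatic Gaussian noise of variance $\sigma^2$ and a locally linear line, an unrelated static spin gives

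$$
R=\exp(-i\tau T\sigma^2\kappa_L').
$$

This false signal is comparable to a true one when the shifts are comparable to the linewidth. Sweeping replaces the height of the line by its area, which a shift does not change. The residual error is bounded in Materials and Methods.

**Spectroscopy of Individual Traps.** Put $\lambda_j=iv_j-\nu_j$, and call a trap *linked* if $\lambda_j\kappa_j\ne0$. Define

$$
h_j(\lambda,s)=\frac{2}{g+\Omega\coth(\Omega s/2)},\qquad g=\Gamma_j-\lambda(q_j-p_j),\qquad \Omega^2=g^2+4\lambda^2p_jq_j .
$$

*Result 2. Under Eq. (1),*

$$
R=\prod_{j\ \mathrm{linked}}\big[1+\psi_j(\tau,T)\,e^{-\Gamma_jt}\big],\qquad
\psi_j=-p_jq_j\lambda_j\kappa_j\,h_j(\lambda_j,\tau)\,h_j(-\kappa_j,T). \tag{4}
$$

*The values of $R$ for small $\tau,T>0$ and $t$ in any interval determine the number of linked traps and the unordered list of their parameters $(v_j,\nu_j,\kappa_j,p_j,\Gamma_j)$.*

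The proof is in Sections S1 and S2. No separation between traps is assumed, so their EPR lines, Stark steps or switching rates may coincide. Spinless traps, static spins and $\xi$ all cancel. Repeating the measurement over different sweep intervals gives each trap its own EPR spectrum, at the resolution of the sweep width.

For one slow trap with $p=1/2$ and $\nu_j=0$, Eq. (4) becomes

$$
R=1-i\tan(v\tau/2)\tanh(\kappa T/2)\,e^{-\Gamma t}.
$$

At $v\tau=\pi/2$, $\kappa T=1$ and $\Gamma t\ll1$, the phase is $-0.43$ rad. The switching rate is read from the delay dependence, so it is not limited by an ODMR frame rate. That limit was about 0.09 Hz in Ref. [6].

**Optimal Measurement Time.** The background cancels from $R$, but it still costs averaging time. To quantify this, consider a qubit with Hamiltonian $f\sigma_z/2$ and

$$
f=v(n-p)+G+\zeta,\qquad k=k_0+u(s)\,\kappa\,n'. \tag{5}
$$

Here $\zeta$ is white Gaussian noise with $\langle\zeta(s)\zeta(s')\rangle=N\delta(s-s')$. The jitter $G$ is a centered Ornstein–Uhlenbeck process with variance $\sigma^2$ and relaxation rate at least $\Gamma$. The experimenter sets the sweep gate $u\in[0,1]$. Relaxation consists of $\sigma_x$ and $\sigma_y$ flips, each at rate $k/4$. We omit the trap's extra dephasing.

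The task is to distinguish a *common* source, $n'=n$, from *separate* sources, where $n'$ is an independent copy of $n$. Both error probabilities must be at most $1/8$ after a total time $\mathcal T$. Either channel alone has identical statistics in the two cases.

In our protocol, each readout gives $\pm1$ with mean $\sqrt\eta$ times the qubit polarization. Pulses and readouts are taken as instantaneous. Set

$$
a=\frac{v^2}{N},\qquad b=\frac{\kappa^2}{k_0},\qquad \Lambda_E=\max(N,k_0,\sigma,|v|),\qquad \Lambda_M=\max(k_0,\kappa).
$$

*Result 3. Correlating Ramsey and relaxation readouts solves this task in time*

$$
\mathcal T\le\frac{C}{\Gamma p^2q^2}\Big[1+\frac{\sigma^2}{v^2}+\frac{\Gamma(\Gamma+\Lambda_E)}{\eta v^2}\Big]\Big[1+\frac{\Gamma(\Gamma+\Lambda_M)}{\eta\kappa^2}\Big], \tag{6}
$$

*where $C$ is a numerical constant. Every protocol, even with perfect readout, noiseless ancillas and arbitrary feedback, requires*

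$$
\mathcal T\ge\tfrac12\sqrt{pq}\;\mathcal T_0,\qquad \mathcal T_0=\frac1\Gamma\Big(1+\frac\Gamma a\Big)\Big(1+\frac\Gamma b\Big). \tag{7}
$$

The proofs are in Sections S3 and S4. For $\Gamma\le k_0\le N$ and $\sigma\le|v|$, the right side of Eq. (6) is at most $12C\mathcal T_0/(\eta pq)^2$. In this regime $\mathcal T_0$ is the optimal time at all coupling strengths, up to factors depending only on $p$ and $\eta$. For any other fixed rates and jitter, both bounds still scale as $v^{-2}\kappa^{-2}$ at weak coupling.

Equation (6) also covers steps hidden in continuous jitter. Their cost grows only as $\sigma^2/v^2$.

**Comparison with Electric-Only Sensing.** We next ask whether a noise component comes from a single trap at all. As the alternative to the common source, replace $v(n-p)$ by an Ornstein–Uhlenbeck process with the same spectrum, independent of $n'$.

*Result 4. Let $\epsilon=v^2/(N\Gamma)$. Every protocol that keeps the sweep off needs*

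$$
\mathcal T\ge\frac{186}{\Gamma\,\epsilon^3\big(|q-p|+\sqrt{\epsilon/8}\big)^2} \tag{8}
$$

*to distinguish these cases with errors at most $1/8$. With the sweep, the time in Eq. (6) suffices.*

The proof is in Section S5. Equation (8) applies to ODMR tracking and to every higher-order dephasing method, including those of Refs. [10–12]. At fixed $\kappa$ and small $v$, using the trap's spin reduces the time from at least $v^{-6}$ to $v^{-2}$. For $p=1/2$, it reduces it from at least $v^{-8}$ to $v^{-2}$.

## Discussion

The link between spin resonance and charge noise proposed in Ref. [6] can be tested on one sensor, without resolved jumps. Applied before and after oxide removal, Eq. (4) would show which linked traps disappear and which resonances they carried.

We report no experiment or simulation, and the results have the following limits.

- They are exact within the stated rate models. These assume that readout light does not alter the trap dynamics. Any dispersive shift from a dark spin is counted in $v_j$.
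- A common source means one fluctuator controlling both signals. An electron hopping between two defects counts as one source.
- Result 2 proves uniqueness from exact data. Nearly identical traps will be hard to separate at finite precision.
- Optimality refers to Eq. (5) at given $\kappa$. Sweeping lowers $\kappa$ below its peak value by roughly the ratio of linewidth to sweep width.
- Our proof gives only $C<10^7$, so Eq. (6) establishes scaling and is not a practical time estimate. The advantage in Result 4 concerns weak traps, $\epsilon\ll1$.

## Materials and Methods

**Operating Point.** The PL5 Hamiltonian is [6]

$$
H/h=DS_z^2-E_x(S_x^2-S_y^2)+\gamma\mathbf B\cdot\mathbf S,
$$

with $D\approx1360$ MHz and $E_x\approx16$ MHz. Its zero-field eigenstates $|X\rangle,|Y\rangle,|Z\rangle$ satisfy $S_\alpha|\alpha\rangle=0$ and have frequencies $D+E_x$, $D-E_x$ and $0$. We use $|X\rangle$ and $|Y\rangle$ as the qubit. Their splitting responds to a change in $E_x$ twice as strongly as an ODMR line does.

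A field along $x$, with $\beta=\gamma B_x$, mixes only $|Y\rangle$ and $|Z\rangle$. The splitting becomes $2E_x-\beta^2/(D-E_x)$ to second order. It meets the $g=2$ resonance at $\beta\approx31$ MHz, or about 11 G. Since $|\langle X|S_z|Y\rangle|=1$, dipolar cross-relaxation is allowed there, and the Stark sensitivity is retained.

When both levels relax to $|Z\rangle$ at the same rate, their population difference is an eigenmode of the three-level rate equations [15]. This gives the scalar decay in Eq. (2).

**Field Sweep.** Let the detuning repeatedly cross an interval of width $W$ at constant speed, slowly enough for the rate description to hold. For a smooth single-peaked line of height $\kappa_{\max}$, define

$$
\kappa=\frac1W\int_{\rm interval}\kappa_L(\Delta)\,d\Delta .
$$

White frequency noise is included in the linewidth. Suppose that during one passage the trap stays in state 1 and the remaining shift stays within $\delta$ of a constant $f_0$. The mean rate then differs from $\kappa$ by at most

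$$
\big(|f_0|\,\kappa_{\rm edge}+4\delta\,\kappa_{\max}\big)/W,
$$

where $\kappa_{\rm edge}$ is the largest value of $\kappa_L$ within $|f_0|$ of either endpoint.

The first term comes from translating the endpoints. For the second, bound the change in $\kappa_L(\Delta)$ by $\int_{-\delta}^{\delta}|\kappa_L'(\Delta+y)|\,dy$ and integrate over $\Delta$, using $\int|\kappa_L'|=2\kappa_{\max}$.

A passage of duration $t_s$ contains a switch with probability at most $\Gamma t_s$. The error in $Z$ is at most the mean absolute error in $\int k\,ds$. Equation (1) thus describes sweeps that enclose the line and are fast compared with the charge dynamics.

## Supplementary Material

### S1. Product Formula

Independence makes $Z$ a product of a background factor and one factor per trap. The background factor is a function of $\tau$ times a function of $T$, so it cancels in $R$.

For one trap, put $x=n-p$, so that $x^2=pq+(q-p)x$. Following the usual treatment of telegraph noise [16], define

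$$
F=\langle e^{\lambda\int_0^sx}\rangle,\qquad Q=\langle x(s)e^{\lambda\int_0^sx}\rangle .
$$

These obey $F'=\lambda Q$ and $Q'=-gQ+\lambda pqF$. Hence $h=Q/(\lambda pqF)$ satisfies

$$
h'=1-gh-\lambda^2pq\,h^2,\qquad h(0)=0. \tag{S1}
$$

Its solution is the function $h_j$ of the main text.

Every function of a binary variable is affine. Conditioned on $x(\tau)$, the Ramsey factor divided by its mean is therefore $1+\lambda h(\lambda,\tau)x(\tau)$. By reversibility, the normalized relaxation factor conditioned on $x(\tau+t)$ is $1-\kappa h(-\kappa,T)x(\tau+t)$. The Markov property and $\langle x(\tau)x(\tau+t)\rangle=pq\,e^{-\Gamma t}$ now give Eq. (4).

### S2. Uniqueness

Suppose two finite lists give the same $R$. Both products are entire in $t$, so they have the same complex zeros with multiplicity. The zeros of factor $j$ lie on the line

$$
\operatorname{Re}t=\Gamma_j^{-1}\ln|\psi_j|=\Gamma_j^{-1}\big[\ln(\tau T)+O(1)\big]\qquad(\tau,T\to0).
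$$

For small $\tau$ and $T$, lines belonging to different rates are distinct. For each rate $\Gamma$, the two polynomials $\prod_{j:\Gamma_j=\Gamma}(1+\psi_jz)$ in $z=e^{-\Gamma t}$ thus have the same roots. The two multisets $\{\psi_j(\tau,T)\}$ therefore agree.

There are finitely many ways to match them, and each holds on a closed set of $(\tau,T)$. One matching must hold on an open set, and then identically by analyticity.

It remains to recover a trap from $\Gamma$ and $\psi$. Equation (S1) gives

$$
h(\lambda,s)=s-\tfrac12gs^2+\big(\tfrac16g^2-\tfrac13\lambda^2pq\big)s^3+O(s^4).
$$

The coefficient of $\tau T$ in $\psi$ is $-pq\lambda\kappa\neq0$. Dividing by it, the terms linear in $\tau$ give $h(-\kappa,T)$, and hence $\kappa(q-p)$ and $\kappa^2pq$. Since $(q-p)^2+4pq=1$ and $\kappa>0$, these fix $\kappa$ and $p$. The leading coefficient then fixes $\lambda=iv-\nu$. ∎

### S3. Time Needed by the Protocol

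Use cycles of two blocks, each of length $L=1/\Gamma$. The first holds $m_E=\lceil\Lambda_E/\Gamma\rceil$ equal Ramsey runs, read in the sine quadrature with the sweep off. The second holds $m_M=\lceil\Lambda_M/\Gamma\rceil$ equal relaxation runs with the sweep on.

Let $S_E$ and $S_M$ be the summed outcomes, and set

$$
X=S_E\,(S_M-\langle S_M\rangle).
$$

The mean $\langle S_M\rangle$ is the same under all hypotheses and is taken as known. If the electric noise is independent of $n'$, then $\langle X\rangle=0$.

*Mean for a common source.* Given the path of $n$, a Ramsey outcome has mean $A\sin(v\int x)$, where

$$
A=\sqrt\eta\,\exp\Big[-\tfrac12(N+k_0)\tau-\tfrac12\operatorname{Var}\!\int G\Big]\ge\sqrt\eta\,e^{-3/2}.
$$

Since $|v|\tau\le1$, this mean is monotone in $\int n$, with slope at least $A|v|\cos1$ in magnitude. A relaxation outcome has mean $\sqrt\eta\,e^{-k_0T-\kappa\int n}$, with slope at least $\sqrt\eta\,e^{-2}\kappa$ in magnitude.

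By the Markov property, $\langle X\rangle=pq\,\Delta_E\Delta_M$. Here each $\Delta$ is the difference between a block's conditional means for $n=1$ and $n=0$ at the common boundary.

Represent the chain by fresh draws at Poisson rate $\Gamma$, and use the same draws for both boundary values. The two paths differ by 1 until the first draw and agree afterwards. Their expected integrated difference over a block is $(1-e^{-1})/\Gamma$, in either time direction. Thus $\langle X\rangle$ has the sign of $-v$, and

$$
|\langle X\rangle|\ge\mu=\frac{c_0\,pq\,\eta|v|\kappa}{\Gamma^2},\qquad c_0=e^{-7/2}(1-e^{-1})^2\cos1>0.0065 .
$$

*Variance.* Given the slow processes, different runs are independent. Using $|\sin y|\le|y|$ and the Cauchy–Schwarz inequality for $S_E$, and the range $\sqrt\eta\,\kappa L$ of the conditional mean of $S_M$, we get

$$
\langle X^2\rangle\le V=\big[m_E+\eta(v^2+\sigma^2)L^2\big]\big[m_M+\eta\kappa^2L^2\big].
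$$

This holds under all three hypotheses in Results 3 and 4.

The slow processes jointly form a reversible Markov process with spectral gap at least $\Gamma$. Cycles whose indices differ by $l\ge1$ therefore have covariance at most $Ve^{-2(l-1)}$. The average over $K$ cycles has variance at most

$$
\frac VK\Big[1+\frac2{1-e^{-2}}\Big]<\frac{3.32\,V}{K}.
$$

Place the decision threshold at $\mu/2$, with the appropriate sign. By Chebyshev's inequality, both errors are at most $1/8$ for $K=\lceil107V/\mu^2\rceil$. The total time $2K/\Gamma$ obeys Eq. (6) with $C<10^7$. ∎

### S4. Lower Bound for All Protocols

*Reduction to classical records.* We use classical simulation of the noise, as in Ref. [17]. Give an observer the phase record

$$
dY=vn\,ds+\sqrt N\,dw,
$$

where $w$ is Brownian motion, and a counting record $J$ of intensity $(k_0+\kappa n')/2$.

This observer can simulate any protocol. Increments of $Y$, with an independently generated $G$, supply the phase. Each count supplies a random $\sigma_x$ or $\sigma_y$ flip. For gate value $u$, the observer keeps each count with probability $u$ and adds independent flips at rate $(1-u)k_0/2$.

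By data processing, errors of at most $1/8$ require the relative entropy of the two record laws to satisfy

$$
\mathcal D\ge\tfrac34\ln7>1.459. \tag{S2}
$$

We use the standard likelihood formula [18]. If two laws give $Y$ the record-adapted drifts $\alpha,\alpha'$ and give $J$ the positive intensities $\rho,\rho'$, then

$$
\mathcal D=\int_0^{\mathcal T}\Big\langle\frac{(\alpha-\alpha')^2}{2N}+\rho\ln\frac\rho{\rho'}-\rho+\rho'\Big\rangle ds, \tag{S3}
$$

with the average taken under the first law. The counting term is at most $(\rho-\rho')^2/\rho'$.

The separate-source law is the product of the marginals of the common-source law. Hence $\mathcal D$ is the mutual information $I(Y;J)$. Let $\pi,\pi_Y,\pi_J$ be the conditional probabilities of $n(s)=1$ given the past of both records, of $Y$, and of $J$. Equation (S3) gives

$$
\mathcal D\le\tfrac12\int_0^{\mathcal T}\big[a\langle(\pi-\pi_Y)^2\rangle+b\langle(\pi-\pi_J)^2\rangle\big]ds. \tag{S4}
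$$

*Comparison of the filters.* By Bayes' rule, the log-odds $\theta=\ln[\pi/(1-\pi)]$ obeys

$$
d\theta=\phi(\theta)\,ds+dU_Y+dU_J,\qquad \phi(\theta)=\Gamma p(1+e^{-\theta})-\Gamma q(1+e^{\theta}),
$$

where

$$
dU_Y=a(n-\tfrac12)\,ds+\sqrt a\,dw,\qquad dU_J=\ln(1+\kappa/k_0)\,dJ-\tfrac12\kappa\,ds .
$$

The log-odds $\theta_J$ and $\theta_Y$ obey the same equation with the other record's term omitted. We have $\phi'\le-c$ with $c=2\Gamma\sqrt{pq}$, the known contraction rate of this filter [19].

The process $U_Y$ has drift of magnitude $a/2$ and variance rate $a$. For $\delta=\theta-\theta_J$, Itô's formula gives

$$
\frac{d\langle\delta^2\rangle}{ds}\le-2c\langle\delta^2\rangle+a\langle|\delta|\rangle+a\le-c\langle\delta^2\rangle+a+\frac{a^2}{4c}.
$$

Since $\delta(0)=0$, we get $\langle\delta^2\rangle\le z+z^2/4$ with $z=a/c$. For $z\le4$, use $|\pi-\pi_J|\le|\delta|/4$. For $z>4$, use $\langle(\pi-\pi_J)^2\rangle\le\operatorname{Var}n\le1/4$. In both cases,

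$$
\langle(\pi-\pi_J)^2\rangle\le a/(8c).
$$

For $y=\kappa/k_0$, both $y-\ln(1+y)$ and $(1+y)\ln(1+y)-y$ lie in $[0,y^2/2]$. Also $(1+y)\ln^2(1+y)\le y^2$. So $U_J$ has drift of magnitude at most $b/4$ and variance rate at most $b/2$. The same argument, with $b/2$ in place of $a$, gives

$$
\langle(\pi-\pi_Y)^2\rangle\le b/(16c).
$$

Equation (S4) then yields $\mathcal D\le3ab\mathcal T/(32c)$. With Eq. (S2),

$$
\mathcal T\ge31\sqrt{pq}\,\Gamma/(ab).
$$

*Remaining terms.* Data processing gives $\mathcal D\le I(Y;n)$ and $\mathcal D\le I(J;n)$. Each information is at most the mean relative entropy from the record given $n$ to a record with constant mean drift or intensity. By Eq. (S3), these are at most $a\mathcal T/8$ and $b\mathcal T/8$. Thus $\mathcal T\ge11/a$ and $\mathcal T\ge11/b$.

Finally, consider the paths on which $n=n'$ stays constant. Through them, the two hypotheses share probability mass at least $(p^2+q^2)e^{-2\Gamma\mathcal T}\ge\frac12e^{-2\Gamma\mathcal T}$. The sum of the errors is at least this mass, so $\mathcal T\ge(\ln2)/(2\Gamma)$.

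Since $\mathcal T_0=1/\Gamma+1/a+1/b+\Gamma/(ab)$ and $\sqrt{pq}\le1/2$, the four bounds give $\mathcal T_0\le2\mathcal T/\sqrt{pq}$. This is Eq. (7). ∎

### S5. Lower Bound for Electric-Only Sensing

With the sweep off, only the phase record carries information. Take $v>0$ without loss of generality, and subtract the known mean drift.

Under the trap hypothesis, $m=\pi_Y-p$ obeys the two-state filter equation [18]

$$
dm=-\Gamma m\,ds+\sqrt a\,H\,d\tilde w,\qquad H=pq+(q-p)m-m^2\in[0,\tfrac14],
$$

where $\tilde w$ is the innovation Brownian motion and $m(0)=0$.

Let $\hat m$ be the Kalman filter of the Gaussian hypothesis, applied to the same record. Its gain $P\in[0,pq]$ solves

$$
P'=2\Gamma(pq-P)-aP^2,\qquad P(0)=pq .
$$

The difference $r=m-\hat m$ satisfies

$$
dr=-(\Gamma+aP)\,r\,ds+\sqrt a\,(H-P)\,d\tilde w,\qquad r(0)=0. \tag{S5}
$$

Equation (S3) gives $\mathcal D=\frac a2\int\langle r^2\rangle ds$, a form of the mismatched-estimation identity [20].

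Put $z=a/(32\Gamma)=\epsilon/32$. The equation for $P$ gives $0\le pq-P\le z$. Itô's formula gives

$$
\langle m^2\rangle'\le-2\Gamma\langle m^2\rangle+\tfrac a{16},\qquad \langle m^4\rangle'\le-4\Gamma\langle m^4\rangle+\tfrac{6a}{16}\langle m^2\rangle ,
$$

so $\langle m^2\rangle\le z$ and $\langle m^4\rangle\le3z^2$. Therefore $\langle(pq-P-m^2)^2\rangle\le4z^2$, and

$$
\langle(H-P)^2\rangle^{1/2}\le|q-p|\sqrt z+2z .
$$

Equation (S5) now gives $\langle r^2\rangle\le16z\,(|q-p|\sqrt z+2z)^2$. Hence

$$
\mathcal D\le\frac{\Gamma\mathcal T\epsilon^3}{128}\Big(|q-p|+\sqrt{\epsilon/8}\Big)^2 .
$$

Together with Eq. (S2), this proves Eq. (8). The upper bound with the sweep was proved in Section S3. ∎
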